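\documentclass[12pt]{article}
\usepackage[a4paper,text={170mm,250mm},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
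\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osig}{\overline\sigma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Sharp Threshold for Global Convergence of\\ Granular Media Equations with Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when every solution of a one-dimensional granular media equation with multiplicative noise converges to an invariant measure. Let $V$ be the confining potential and $\theta$ the strength of the quadratic attraction. If $V''\geq-\theta$, then every solution converges, whatever the size and shape of the noise, and the global attractor is a totally ordered arc made of the invariant measures and one connecting orbit between each pair of neighbours. If $V''<-\theta$ at a critical point of $V$, then some smooth, non-degenerate, arbitrarily small noise produces a non-constant periodic solution. For the quartic double well, all solutions therefore converge for all noises if and only if $\theta\geq1$. The convergence result extends to uniformly convex interactions.

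\medskip\noindent
{\bf MSC2020 subject classifications:} Primary 60H10, 37C65; secondary 60E15, 37G15
\end{abstract}

\tableofcontents

\section{Introduction}

A particle that moves in a confining potential $V$ and is attracted to a cloud of its own copies through a potential $W$ is described by the McKean--Vlasov SDE
\begin{equation}\label{eq:mv}
\dd X_t=-V'(X_t)\dd t-(W'*\cL(X_t))(X_t)\dd t+\sigma(X_t)\dd B_t .
\end{equation}
Here $B$ is a real Brownian motion and $\cL(X_t)$ is the law of $X_t$. These laws solve a granular media equation, and they define a semiflow $P_t^*$ on $\cP_2(\R)$. We are mainly concerned with the \emph{quadratic case} $W(x)=\frac\theta2x^2$, $\theta>0$. When $V$ has several wells and the noise is weak, several invariant measures can coexist; see Dawson \cite{Dawson}, Tugaut \cite{Tugaut14} and Alecio \cite{Alecio}.

For constant $\sigma$ the semiflow decreases a free energy. Tugaut \cite{Tugaut13} and Bashiri \cite{Bashiri} used this to prove convergence to an invariant measure in double-well landscapes, and Bashiri also showed that the two stable basins are open and the third is closed. Convergence near a stable invariant measure is studied by Cormier \cite{Cormier}, Monmarch\'e--Reygner \cite{MR} and, allowing multiplicative noise, Fan--Zhang \cite{FZ}.

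For non-constant $\sigma$ the free energy argument is lost, but the stochastic order is still preserved. Liu--Qu--Yao--Zhi \cite{LQYZ} used the order to construct connecting orbits. The work closest to ours is that of Qu--Yao--Zhi \cite{QYZ}. Their Theorem 1.1 treats the quadratic case when $V'$ has $2n-1$ zeros, all simple, $\theta$ is sufficiently large and $\sigma$ is sufficiently small. It gives $2n-1$ ordered invariant measures, monotone orbits joining neighbours, and attraction of a small ball at the bottom of each well, together with the laws lying below the first ball or above the last one. For an arbitrary initial law, \cite{QYZ} shows that the solution approaches the order interval between the extreme invariant measures. It leaves open whether the solution converges.

We answer this question and find the exact range of $\theta$ in which the answer is always positive. A noise coefficient is called \emph{admissible} if it is Lipschitz and lies between two positive constants.

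\begin{theorem}\label{thm:main}
Let $V$ satisfy Assumption \ref{asp}\,(i), and let $W(x)=\frac\theta2x^2$ with $\theta>0$. Consider the equations \eqref{eq:mv} with confining potential $V(x)-hx$, for all $h\in\R$ and all admissible $\sigma$. The following are equivalent.
\begin{enumerate}
\item \textnormal{(Convexity)} $V''\geq-\theta$ on $\R$.
\item \textnormal{(Global Convergence)} For each of these equations, every solution in $\cP_2(\R)$ converges in $\cW_2$ to an invariant measure.
\item \textnormal{(Ordered Attractor)} For each of these equations, the global attractor is totally ordered.
\item \textnormal{(No Oscillation)} None of these equations has a non-constant periodic solution.
\end{enumerate}
If $V''$ attains its infimum at a critical point of $V$, the equivalence also holds with $h=0$ fixed.
\end{theorem}

The last sentence applies to $V(x)=x^4/4-x^2/2$, for which the threshold is $\theta=1$. We also show that the conclusions of \cite[Theorem 1.1]{QYZ} hold throughout the range (i), on larger sets of initial laws (Theorem \ref{thm:small}).

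The proof of convergence rests on the quantity
\begin{equation}\label{eq:D}
D(\mu,\nu):=\cW_1(\mu,\nu)-|m(\mu)-m(\nu)|,\qquad m(\mu):=\int_\R x\dd\mu(x),
\end{equation}
which vanishes exactly when $\mu$ and $\nu$ are order related. The distance between two solutions may grow, but we show that $D$ decays at rate $\theta+\inf V''$. So the semiflow not only preserves order but creates it. The same rate is familiar from $\cW_2$-contraction for additive noise when the centre of mass is fixed \cite{CMV,BGG}. Estimating positive parts of differences is a classical device for order-preserving evolutions \cite{CT}.

For the converse we make the noise very weak near a local maximum of $V$. A stationary law then sits on the hilltop. Its response to a small push grows for a long time before it is cut off, and this acts as a delayed feedback. Periodic laws for other one-dimensional nonlinear diffusions go back to Scheutzow \cite{Scheutzow}. Our scheme, which is to force the linear equation periodically and then solve for a self-consistent forcing, follows the Hopf bifurcation analysis of a neuron model by Cormier--Tanr\'e--Veltz \cite{CTV}. The main work here is the design of the noise.

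The remaining results are stated in Section \ref{sec:results}. Section \ref{sec:defect} proves the decay of $D$, and Section \ref{sec:global} deduces global convergence. Section \ref{sec:basins} treats the basins of attraction. Section \ref{sec:periodic} constructs the periodic solutions and completes the proof of Theorem \ref{thm:main}.

\subsection*{Notations}

\noindent
\begin{tabular}{@{}ll}
$\cP_p(\R)$, $\cW_p$ & Laws with finite $p$-th moment, and the $p$-Wasserstein distance\\
$\cP_\infty(\R)$ & Laws with finite moments of all orders\\
$\mu(g)$, $x^\pm$ & The integral $\int g\dd\mu$, and $\max\{\pm x,0\}$\\
$\mu\leq_{\st}\nu$ & The stochastic order: $\mu(g)\leq\nu(g)$ for all bounded increasing $g$\\
$\theta_*$ & The threshold $\max\{0,-\inf V''\}$\\
$\C_+$ & The closed half-plane $\{\Real\lambda\geq0\}$
\end{tabular}

\subsection{Assumptions and Main Results}\label{sec:results}

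\begin{assumption}\label{asp}
(i) $V\in C^2(\R)$, $\inf V''>-\infty$, $V'$ has polynomial growth, and there are $\alpha,\beta,\delta>0$ with
\[
(x-y)(V'(x)-V'(y))\geq\alpha|x-y|^{2+\delta}-\beta\qquad\text{for all }x,y\in\R .
\]
(ii) $W\in C^2(\R)$ is even, $W''$ is bounded, and $W''\geq\theta>0$.\\
(iii) $\sigma$ is admissible. We put $\osig:=\sup\sigma$.
\end{assumption}

In the quadratic case this is the standing assumption of \cite{QYZ}, since the sign of $\sigma$ is irrelevant.

\begin{definition}
An \emph{entire orbit} is a family $\{\rho_t\}_{t\in\R}\subset\cP_2(\R)$ with $P_t^*\rho_s=\rho_{s+t}$ for $s\in\R$, $t\geq0$. It is a \emph{connecting orbit} from $\nu$ to $\nu'$ if $\nu\neq\nu'$ are invariant measures and $\rho_t$ tends in $\cW_2$ to $\nu$ as $t\to-\infty$ and to $\nu'$ as $t\to\infty$.
\end{definition}

Under Assumption \ref{asp} there is a \emph{global attractor}: a compact set $\cA\subset\cP_2(\R)$ with $P_t^*\cA=\cA$ that attracts all of $\cP_2(\R)$ uniformly (Lemma \ref{lem:attractor}).

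\begin{theorem}\label{thm:global}
Suppose Assumption \ref{asp} holds and $\theta\geq\theta_*$.
\begin{enumerate}
\item \textnormal{(Ordered Arc)} $\cA$ is totally ordered, and $m$ maps it homeomorphically onto a compact interval. The end points of this interval are means of invariant measures.
\item \textnormal{(All Entire Orbits)} Any two consecutive invariant measures are joined by a monotone connecting orbit, unique up to a time shift. There are no other non-constant entire orbits.
\item \textnormal{(Global Convergence)} If $W$ is quadratic, or if $\theta+\inf V''>0$, then $P_t^*\mu$ converges in $\cW_2$ to an invariant measure for every $\mu\in\cP_2(\R)$.
\end{enumerate}
\end{theorem}

In the quadratic case, define probability measures $\mu_c$, $c\in\R$, and a function $\chi$ by
\[
\mu_c(\dd x)\propto\frac1{\sigma^2(x)}\exp\Big\{-2\int_0^x\frac{V'(y)+\theta(y-c)}{\sigma^2(y)}\dd y\Big\}\dd x,\qquad \chi(c):=m(\mu_c)-c .
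\]
We use two facts from \cite{QYZ}, valid for all $\theta>0$ and all admissible $\sigma$.
\begin{enumerate}[label=\textnormal{(F\arabic*)}]
\item $\chi$ has finitely many zeros $c_1<\dots<c_N$, and the invariant measures are exactly $\nu_k:=\mu_{c_k}$ \cite[Theorem 1.2\,(i) and its proof]{QYZ}.
\item If $V'$ changes sign $2n-1$ times, then $N\leq2n-1$ \cite[Proposition 4.3]{QYZ}.
\end{enumerate}
Let $\cB_k:=\{\mu\in\cP_2(\R):\cW_2(P_t^*\mu,\nu_k)\to0\}$ be the basin of $\nu_k$.

\begin{theorem}\label{thm:basins}
Suppose Assumption \ref{asp} holds, $W$ is quadratic and $\theta\geq\theta_*$.
\begin{enumerate}
\item \textnormal{(Directions)} The orbit joining $\nu_k$ and $\nu_{k+1}$ is increasing if $\chi>0$ on $(c_k,c_{k+1})$, and decreasing if $\chi<0$ there.
\item \textnormal{(Ordered Partition)} The basins $\cB_1,\dots,\cB_N$ partition $\cP_2(\R)$. If $\mu\in\cB_j$, $\mu'\in\cB_k$ and $\mu\leq_{\st}\mu'$, then $j\leq k$.
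\item \textnormal{(Topology)} $\cB_k$ is open if no connecting orbit starts at $\nu_k$, and closed if none ends at $\nu_k$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Small noise]\label{thm:small}
Let $V$ satisfy Assumption \ref{asp}\,(i), and let $V'$ have finitely many zeros $x_1<\dots<x_{2n-1}$, all simple. Put $x_0=-\infty$ and $x_{2n}=\infty$. For $1\leq k\leq n$, let $I_k\subset(x_{2k-2},x_{2k})$ be a closed interval containing $x_{2k-1}$, where $I_1$ and $I_n$ may be unbounded. There are $\eta,\sigma_0>0$, depending only on $V$ and the $I_k$, such that the following hold in the quadratic case whenever $\theta\geq\theta_*$ and $\osig\leq\sigma_0$.
\begin{enumerate}
\item \textnormal{(Invariant Measures)} $N=2n-1$, and $\cW_2(\nu_{2k-1},\delta_{x_{2k-1}})<\eta$ for $1\leq k\leq n$.
\item \textnormal{(Connecting Orbits)} For $1\leq k<n$, the connecting orbits run from $\nu_{2k}$ to $\nu_{2k-1}$ and to $\nu_{2k+1}$.
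\item \textnormal{(Uniform Attraction of Wells)} For $1\leq k\leq n$,
\[
\lim_{t\to\infty}\ \sup\Big\{\cW_2(P_t^*\mu,\nu_{2k-1}):\mu\in\cP_2(\R),\ \int\dist(x,I_k)^2\dd\mu(x)\leq\eta^2\Big\}=0 .
\]
\end{enumerate}
\end{theorem}

With $I_1\supset(-\infty,x_1]$ and $I_n\supset[x_{2n-1},\infty)$, this contains \cite[Theorem 1.1]{QYZ}, with $\theta_*$ in place of the unspecified lower bound on $\theta$. The next result shows that small noise does not rescue convergence below the threshold.

\begin{theorem}[Periodic solutions]\label{thm:periodic}
Let $V$ satisfy Assumption \ref{asp}\,(i) and let $W(x)=\frac\theta2x^2$, $\theta>0$. Suppose $V'(x_*)=0$ and $V''(x_*)<-\theta$. For all $\varsigma,\eta>0$ there is $\sigma\in C^\infty(\R)$, with $0<\sigma\leq\varsigma$ and $\sigma=\varsigma$ outside $(x_*-\eta,x_*+\eta)$, such that \eqref{eq:mv} has a solution whose law is periodic in time and whose mean is not constant.
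\end{theorem}

For the two polynomial examples of \cite{QYZ}, Theorems \ref{thm:global} and \ref{thm:periodic} read as follows.

\begin{corollary}\label{cor:examples}
Let $W(x)=\frac\theta2x^2$.
\begin{enumerate}
\item \textnormal{(Double-well)} For $V'(x)=x^3-x$, every solution converges for every admissible $\sigma$ if and only if $\theta\geq1$.
\item \textnormal{(Multi-well)} For $V'(x)=x(x^2-1)(x^2-4)$, this holds if $\theta\geq29/4$ and fails if $\theta<6$.
\end{enumerate}
\end{corollary}

\begin{remark}
The theorems on these examples in \cite{QYZ} assume $\theta\geq2.76\ldots$ and $\theta\geq23.4\ldots$ respectively, and small noise. In that range every solution now converges. In the double well, the set that separates the two stable basins, which is the subject of the conjecture closing \cite{QYZ}, is then exactly the basin of the middle invariant measure. We do not discuss the unorderedness of this set.
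\end{remark}

\begin{remark}
Two cases are not settled here. For a fixed $V$ and $h=0$, our results leave a gap when $\inf V''$ is not attained at a critical point, as in Corollary \ref{cor:examples}\,(ii). For non-quadratic $W$ with $\theta+\inf V''=0$, the proof gives convergence only if the means of the invariant measures contain no interval.
\end{remark}

\section{Properties of the Order Defect}\label{sec:defect}

Assumption \ref{asp} is in force in Sections \ref{sec:defect}--\ref{sec:basins}.

\subsection{Preliminaries}

The coefficients of \eqref{eq:mv} are one-sided Lipschitz in $x$ and Lipschitz in the law. Hence the equation is strongly well posed for square integrable initial data, finite moments are propagated, and $P^*$ is a continuous semiflow with $\cW_2(P_t^*\mu,P_t^*\nu)\leq e^{Ct}\cW_2(\mu,\nu)$; see \cite{Wang}. If $\tilde X$ is an independent copy of $X$ and $g$ is increasing, then, since $W'$ is odd,
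\begin{equation}\label{eq:sym}
\bE[g(X)W'(X-\tilde X)]=\tfrac12\bE[(g(X)-g(\tilde X))W'(X-\tilde X)]\geq\theta\Cov(g(X),X)\geq0
\end{equation}
whenever these terms are integrable. The following is a uniform version of the coming down from infinity in \cite[Section 3.2]{QYZ}.

\begin{lemma}\label{lem:attractor}
Let $\cU\subset\cP_2(\R)$ be non-empty, closed and positively invariant. There is a non-empty compact set $\cA_\cU\subset\cU\cap\cP_\infty(\R)$ with $P_t^*\cA_\cU=\cA_\cU$ for $t\geq0$ and
\[
\lim_{t\to\infty}\sup_{\mu\in\cU}\inf_{\rho\in\cA_\cU}\cW_2(P_t^*\mu,\rho)=0 .
\]
It is the union of the entire orbits in $\cU$. The set $\cA:=\cA_{\cP_2(\R)}$ is connected.
\end{lemma}

\begin{proof}
Let $p$ be an even integer and let $X_0$ be bounded. By It\^o's formula, \eqref{eq:sym} and Jensen's inequality,
\[
\frac{\dd}{\dd t}\bE X_t^p\leq-c\,\bE|X_t|^{p+\delta}+C\leq-c\,(\bE X_t^p)^{1+\delta/p}+C .
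\]
Thus $\bE X_t^p\leq C_p(1+t^{-p/\delta})$, with $C_p$ independent of $X_0$. By approximation this holds for all initial laws. So $K:=\overline{P_1^*\cU}$ is a compact, positively invariant subset of $\cU\cap\cP_\infty(\R)$. The decreasing intersection $\cA_\cU:=\bigcap_{t\geq0}P_t^*K$ has the stated properties by compactness. If $\cU$ is connected, so are the sets $P_t^*K$ and their intersection.
\end{proof}

\subsection{Decay of the order defect}

In terms of distribution functions, $\cW_1(\mu,\nu)=\int|F_\mu-F_\nu|$ and $m(\nu)-m(\mu)=\int(F_\mu-F_\nu)$. Hence the \emph{order defect} \eqref{eq:D} is non-negative, and it is zero exactly when $F_\mu-F_\nu$ does not change sign, that is, when $\mu$ and $\nu$ are order related. If $X\sim\mu$, $Y\sim\nu$ and $Z=X-Y$, then
\begin{equation}\label{eq:coupling}
D(\mu,\nu)\leq\bE|Z|-|\bE Z|=2\min\{\bE Z^+,\bE Z^-\},
\end{equation}
with equality for the quantile coupling.

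\begin{proposition}\label{prop:defect}
Suppose $\gamma:=\theta+\inf V''\geq0$. Let $\mu,\nu\in\cP_2(\R)$ and $t>0$.
\begin{enumerate}
\item $D(P_t^*\mu,P_t^*\nu)\leq e^{-\gamma t}D(\mu,\nu)$.
\item If $\mu,\nu\in\cP_\infty(\R)$ and $D(\mu,\nu)>0$, then $D(P_t^*\mu,P_t^*\nu)<D(\mu,\nu)$.
\item $\cW_1(P_t^*\mu,P_t^*\nu)\leq e^{\theta t}\cW_1(\mu,\nu)$, and $P_t^*$ preserves the stochastic order.
\end{enumerate}
\end{proposition}

\begin{proof}
By truncation we may assume $\mu,\nu\in\cP_\infty(\R)$. Let $X,Y$ solve \eqref{eq:mv} with the same Brownian motion, starting from the quantile coupling of $\mu$ and $\nu$. The function $b(x):=V'(x)+\theta x$ satisfies $b'\geq\gamma$. Put
\[
Z:=X-Y,\qquad q_\pm(t):=\bE Z_t^\pm,\qquad d_\pm(t):=\bE\big(b(X_t)-b(Y_t)\big)^\pm\geq\gamma q_\pm(t).
\]
Let $(\tilde X,\tilde Y)$ be an independent copy of $(X,Y)$ and $\tilde Z=\tilde X-\tilde Y$. Then
\[
W'(X-\tilde X)-W'(Y-\tilde Y)=K\,(Z-\tilde Z),\qquad K:=\int_0^1W''\big(s(X-\tilde X)+(1-s)(Y-\tilde Y)\big)\dd s .
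\]
We have $K\geq\theta$, and $K$ is unchanged when the two copies are exchanged. Therefore
\[
\bE[\one_{\{Z>0\}}(K-\theta)(Z-\tilde Z)]=\tfrac12\bE[(K-\theta)(\one_{\{Z>0\}}-\one_{\{\tilde Z>0\}})(Z-\tilde Z)]\geq0 .
\]
Since $\sigma$ is Lipschitz, the local time of $Z$ at $0$ vanishes \cite[Chapter IX, \S3]{RY}. Tanaka's formula shows that $q_+$ is absolutely continuous, with
\[
q_+'\leq-\bE[\one_{\{Z>0\}}(V'(X)-V'(Y))]-\theta\,\bE[\one_{\{Z>0\}}(Z-\tilde Z)] .
\]
The same holds with $X$ and $Y$ exchanged. As $\bE\tilde Z=q_+-q_-$, this reads
\begin{equation}\label{eq:key}
q_+'\leq-d_++\theta\,\bP(Z>0)(q_+-q_-),\qquad q_-'\leq-d_-+\theta\,\bP(Z<0)(q_--q_+).
\end{equation}
The last term is non-positive in the inequality for whichever of $q_+,q_-$ is smaller. So $q:=\min\{q_+,q_-\}$ satisfies
\begin{equation}\label{eq:min}
q'\leq-\min\{d_+,d_-\}\leq-\gamma q\qquad\text{a.e.},
\end{equation}
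and (i) follows from \eqref{eq:coupling}. Also $q_\pm'\leq\theta q_\pm$ by \eqref{eq:key}, which gives (iii).

For (ii) we have $q_\pm(0)>0$. By \eqref{eq:min} and symmetry, it suffices to show that $d_+(t)>0$ for all small $t>0$. Let $S(x):=\int_0^x\dd y/\sigma(y)$. Its derivative is Lipschitz, so the It\^o--Tanaka formula gives
\[
S(X_t)=S(X_0)+B_t+\int_0^t\beta^X_s\dd s,\qquad S(Y_t)=S(Y_0)+B_t+\int_0^t\beta^Y_s\dd s,
\]
where, for $s\leq1$, the drifts are bounded by a locally bounded function of $X_s$ and $Y_s$ respectively. Since $b$ is not constant and $q_+(0)>0$, we can choose $\eta\in(0,1)$ and $|w|\leq M$ such that $b'(x)>0$ whenever $|S(x)-w|<\eta$, and such that
\[
E_0:=\{|S(X_0)|\leq M,\ |S(Y_0)|\leq M,\ S(X_0)-S(Y_0)\geq\eta\}
\]
has positive probability. For each $t>0$, the event
\[
E_t:=E_0\cap\Big\{\sup_{s\leq t}|B_s|\leq2M+1,\ |S(Y_0)+B_t-w|<\eta/2\Big\}
\]
also has positive probability. Let $t$ be small. On $E_t$, both drift integrals are smaller than $\eta/4$ in modulus as long as $|S(X)|,|S(Y)|\leq3M+2$, and hence up to time $t$. So on $E_t$ we have $X_t>Y_t$ and $b'(Y_t)>0$, which gives $b(X_t)>b(Y_t)$.
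\end{proof}

\section{Global Convergence to Invariant Measures}\label{sec:global}

This section proves Theorem \ref{thm:global}. Note that $\theta\geq\theta_*$ means $\gamma\geq0$.

\subsection{Structure of the global attractor}

\begin{proof}[Proof of \textnormal{(i)} and \textnormal{(ii)} in Theorem \ref{thm:global}]
The continuous function $D$ attains its maximum over $\cA\times\cA$. By invariance, it does so at a pair $(P_1^*\mu,P_1^*\nu)$ with $\mu,\nu\in\cA$. A positive maximum would contradict Proposition \ref{prop:defect}\,(i)(ii). So $\cA$ is totally ordered. The rest of this proof uses only that fact.

On $\cA$ we have $\cW_1(\mu,\nu)=|m(\mu)-m(\nu)|$, so $m$ is injective there. As $\cA$ is compact and connected, $m$ is an order-preserving homeomorphism onto a compact interval $I$. It turns $P_t^*$ into a semiflow $\varphi_t$ of surjections of $I$. Each $\varphi_t$ is non-decreasing, since two trajectories that meet coincide afterwards. Hence the end points of $I$ are rest points, which proves (i).

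Suppose $\varphi_s(c)=c$ for some $s>0$. The orbit of $c$ is then a compact interval that each $\varphi_t$ maps onto itself. Its end points are rest points, so $c$ is a rest point.

Let $(c',c'')$ be a component of the set of points that are not rest points. By the previous paragraph, $\varphi_t(c)-c$ has no zero on $(0,\infty)\times(c',c'')$. Say it is positive. Every $c\in(c',c'')$ lies on an entire trajectory. Such a trajectory stays in $(c',c'']$ and increases strictly as long as it is below $c''$. Its limits at $\mp\infty$ are rest points, so they are $c'$ and $c''$. It therefore passes exactly once through each point of $(c',c'')$, and forward uniqueness determines it up to a time shift. All entire orbits lie in $\cA$, so (ii) follows.
\end{proof}

\subsection{Convergence of all solutions}

Let $\Pi$ be the projection of $\R$ onto $I$. For $\mu\in\cP_2(\R)$, write $m_j:=m(P_j^*\mu)$, $j\in\mathbb N$. Lemma \ref{lem:attractor} and the uniform continuity of $P_1^*$ and $\varphi_1$ give
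\begin{equation}\label{eq:pseudo}
\lim_{j\to\infty}\sup_\mu\big(|m_j-\Pi m_j|+|m_{j+1}-\varphi_1(\Pi m_j)|\big)=0 .
\end{equation}
Since $\varphi_1$ is non-decreasing, each $c\in I$ with $\varphi_1(c)>c$ admits an integer $j_0$ such that
\begin{equation}\label{eq:trap}
m_j>c\ \Longrightarrow\ m_{j+1}>c\qquad\text{for all }j\geq j_0\text{ and all }\mu .
\end{equation}
If $\varphi_1(c)<c$, the same holds with the inequalities for $m_j$ and $m_{j+1}$ reversed.

\begin{proof}[Proof of \textnormal{(iii)} in Theorem \ref{thm:global}]
Suppose $c':=\liminf m_j<c'':=\limsup m_j$. By \eqref{eq:trap}, every point of $(c',c'')$ is a rest point. In the quadratic case this contradicts (F1).

Let $\gamma>0$. By \eqref{eq:pseudo}, $m_{j+1}-m_j\to0$, so $m_j$ visits the middle third of $(c',c'')$ infinitely often. Whenever $m_j\in(c',c'')$, there is an invariant measure $\nu$ with mean $m_j$. Proposition \ref{prop:defect} then gives
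\[
|m_{j+1}-m_j|\leq\cW_1(P_{j+1}^*\mu,\nu)\leq e^\theta\cW_1(P_j^*\mu,\nu)=e^\theta D(P_j^*\mu,\nu)\leq Ce^{-\gamma j},
\]
with $C$ independent of $j$. These bounds are summable. So after a late visit to the middle third, $m_j$ stays in a compact subinterval of $(c',c'')$, a contradiction.

Thus $m_j$ converges, and by \eqref{eq:pseudo} its limit is the mean of an invariant measure $\nu$. All limit points of $P_j^*\mu$ lie in $\cA$, where $m$ is injective, so $P_j^*\mu\to\nu$. Finally, $\cW_2(P_{j+s}^*\mu,\nu)\leq e^C\cW_2(P_j^*\mu,\nu)$ for $s\in[0,1]$.
\end{proof}

\section{Basins of Attraction}\label{sec:basins}

From now on $W$ is quadratic.

\subsection{Direction of the connecting orbits}\label{sec:poisson}

Let $f\in C^1(\R)$ have polynomial growth, with $f'\leq L$ for some $L\geq0$ and $f(x)/x\to-\infty$ as $|x|\to\infty$. For admissible $\sigma$, put
\[
a:=\frac2{\sigma^2},\qquad U(x):=\int_0^xaf,\qquad \pi(\dd x):=\frac{ae^U\dd x}{\int ae^U},\qquad \cG\psi:=\frac{\psi''}a+f\psi' .
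\]
The measure $\pi$ is invariant for the diffusion with generator $\cG$. We need the classical explicit solution of the Poisson equation (see, for instance, \cite{DW}). Set
\begin{equation}\label{eq:g0}
g_0(x):=e^{-U(x)}\int_x^\infty(y-m(\pi))\,ae^U\dd y=e^{-U(x)}\int_{-\infty}^x(m(\pi)-y)\,ae^U\dd y>0 .
\end{equation}
Then $\psi_0(x):=\int_0^xg_0$ is $C^2$ and increasing, and $\cG\psi_0(x)=m(\pi)-x$. Since $(e^U)'=afe^U$, we also have
\begin{equation}\label{eq:tail}
g_0(x)\leq1\ \text{ for }|x|\geq M,\qquad\text{if }\ |y|+|m(\pi)|\leq-\operatorname{sgn}(y)f(y)\ \text{ for }|y|\geq M .
\end{equation}
In particular $G:=\sup g_0<\infty$.

\begin{proof}[Proof of Theorem \ref{thm:basins}]
(i). Let $\{\rho_t\}$ be the connecting orbit, shifted so that $m(\rho_0)=c\in(c_k,c_{k+1})$. Take $f(x)=-V'(x)-\theta(x-c)$, so that $\pi=\mu_c$. By It\^o's formula,
\[
\frac{\dd}{\dd t}\rho_t(\psi_0)=m(\mu_c)-m(\rho_t)+\theta\,(m(\rho_t)-c)\,\rho_t(g_0).
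\]
At $t=0$ the right side equals $\chi(c)\neq0$. The orbit is monotone and $\psi_0$ is increasing, so the sign of $\chi(c)$ gives the direction.

(ii). This follows from Theorem \ref{thm:global}\,(iii), Proposition \ref{prop:defect}\,(iii) and the closedness of the order.

(iii). If the orbit between $\nu_k$ and $\nu_{k+1}$ is increasing, pick $c\in(c_k,c_{k+1})$. By \eqref{eq:trap},
\[
\cB_{k+1}\cup\dots\cup\cB_N=\bigcup_{j\geq j_0}\{\mu:m(P_j^*\mu)>c\},
\]
which is open. If the orbit is decreasing, then $\cB_1\cup\dots\cup\cB_k$ is open in the same way. Applying this on both sides of $\nu_k$ gives both assertions.
\end{proof}

\subsection{Small noise}

\begin{lemma}\label{lem:barrier}
Let $V'(\ell)>0$, let $y<\ell$ be close enough to $\ell$, and put $\Phi(\mu):=\int((x-y)^+)^2\dd\mu(x)$. There is $c>0$ such that the following holds for all $\theta\geq\theta_*$, $0<\eta\leq(\ell-y)/2$ and $\osig^2\leq c\eta^2$. If $\Phi(\mu)\leq\eta^2$, then $m(\mu)<\ell$ and
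\begin{equation}\label{eq:barrier}
\Phi(P_t^*\mu)\leq e^{-2ct}\Phi(\mu)+(1-e^{-2ct})\,\eta^2/2\qquad\text{for all }t\geq0 .
\end{equation}
The mirror statement holds if $V'(\ell)<0$, with $y>\ell$ and $\Phi(\mu)=\int((x-y)^-)^2\dd\mu(x)$.
\end{lemma}

\begin{proof}
The function $V'(x)+\theta_*(x-\ell)$ is non-decreasing, superlinear at infinity, and positive near $\ell$. So for $y$ close to $\ell$ it is at least $c(x-y)$ on $[y,\infty)$, for some $c>0$. By truncation we may assume that $\mu$ has compact support. Since $\Cov((X_t-y)^+,X_t)\geq0$, we may replace $\theta$ by $\theta_*$ in It\^o's formula for an upper bound. As long as $\bE X_t\leq\ell$, this gives
\[
\frac{\dd}{\dd t}\Phi(P_t^*\mu)\leq-2\,\bE\big[(X_t-y)^+\big(V'(X_t)+\theta_*(X_t-\bE X_t)\big)\big]+\osig^2\leq-2c\,\Phi(P_t^*\mu)+c\eta^2 ,
\]
and hence \eqref{eq:barrier}. Now $\Phi\leq\eta^2$ forces the mean to be at most $y+\eta<\ell$. So the mean never reaches $\ell$.
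\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
For $1\leq k<n$, choose
\[
\max I_k<y_k^+<\ell_k^+<x_{2k}<\ell_{k+1}^-<y_{k+1}^-<\min I_{k+1}
\]
as in Lemma \ref{lem:barrier}, with associated functionals $\Phi_k^+$ and $\Phi_{k+1}^-$. Put $\Phi_1^-=\Phi_n^+=0$. Choose $\eta$ and $\sigma_0$ that work for all of them. The sets
\[
\cU_k:=\{\mu:\Phi_k^-(\mu)\leq\eta^2,\ \Phi_k^+(\mu)\leq\eta^2\}
\]
are closed and positively invariant, and $\cU_k$ contains the set in (iii). By Theorem \ref{thm:global}\,(iii), $\cU_k$ contains an invariant measure $\nu^{(k)}$. By \eqref{eq:barrier}, every invariant measure in $\cU_k$ has $\Phi_k^\pm\leq\eta^2/2$.

Let $k<n$. Along the arc $\cA$, the functional $\Phi_k^+$ is continuous and non-decreasing, and $\Phi_{k+1}^-$ is continuous and non-increasing. Using the bounds on the means in Lemma \ref{lem:barrier}, we find $\rho,\rho'\in\cA$ with
\[
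\Phi_k^+(\rho)=\Phi_{k+1}^-(\rho')=\eta^2,\qquad \nu^{(k)}<_{\st}\rho<_{\st}\rho'<_{\st}\nu^{(k+1)} .
\]
By \eqref{eq:barrier}, $\rho$ lies on a decreasing connecting orbit and $\rho'$ on an increasing one. So there is an invariant measure between them. We have found $2n-1$ invariant measures, and by (F2) there are no others. This proves the count in (i), the identity $\nu^{(k)}=\nu_{2k-1}$, and (ii).

It also shows that $\nu_{2k-1}$ is the only invariant measure in $\cU_k$, so the closed set $\cU_k$ contains no connecting orbit. By Theorem \ref{thm:global}\,(ii) and Lemma \ref{lem:attractor}, $\cA_{\cU_k}=\{\nu_{2k-1}\}$. This proves (iii).

Finally, apply Lemma \ref{lem:barrier} at two levels within $\eta/2$ of $x_{2k-1}$, one on each side, and decrease $\sigma_0$. This gives a non-empty, closed, positively invariant subset of $\{\mu:\cW_2(\mu,\delta_{x_{2k-1}})<\eta\}\subset\cU_k$. It contains an invariant measure, which must be $\nu_{2k-1}$.
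\end{proof}

\section{Periodic Solutions below the Threshold}\label{sec:periodic}

We first express the response of the mean to a small periodic force through a function $k(\lambda)$. We then design $\sigma$ so that $1-\theta k$ has a topologically stable zero on the imaginary axis, with no resonance at its multiples. Schauder's theorem turns this zero into a periodic solution.

\subsection{Linear response}

We keep the notation of Section \ref{sec:poisson}.

\begin{lemma}\label{lem:resolvent}
For $\lambda\in\C_+$, the system
\begin{equation}\label{eq:ode}
g'=a\,(J-fg),\qquad J'=\lambda g-1
\end{equation}
has exactly one solution on $\R$ with $g$ bounded. It satisfies
\begin{equation}\label{eq:bounds}
|g|\leq\min\Big\{G,\frac{2+2LG}{|\lambda|}\Big\},\qquad |J(0)|\leq(|\lambda|G+1)\int|x|\dd\pi ,
\end{equation}
and $k(\lambda):=\pi(g)$ is holomorphic for $\Real\lambda>0$. On each of $[0,\infty)$ and $(-\infty,0]$, there is at most one solution with $g$ bounded and $J(0)=0$.
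\end{lemma}

\begin{proof}
The difference of two solutions satisfies $(e^Ug\bar J)'=ae^U|J|^2+\bar\lambda e^U|g|^2$. Integrate over the line or the half-line. The boundary terms vanish, and the real part gives $J=0$. Then $g$ is a multiple of $e^{-U}$, so $g=0$ if it is bounded. This proves uniqueness.

For a solution on $\R$ with $g$ bounded, $(e^Ug)'=ae^UJ$ gives $\pi(J)=0$. So the second bound in \eqref{eq:bounds} follows from the first.

Let $X^x$ be the diffusion with generator $\cG$ started at $x$, with one Brownian motion for all $x$. For $x>y$ we have $X^x\geq X^y$, so $q(t):=\bE(X_t^x-X_t^y)$ satisfies $q\geq0$ and $q'\leq Lq$. By It\^o's formula,
\[
\int_0^Tq\dd t=\psi_0(x)-\psi_0(y)-\bE[\psi_0(X_T^x)-\psi_0(X_T^y)]\leq G\,(x-y).
\]
Since $|q'|\leq2Lq-q'$, it follows that $\int_0^\infty|q'|\leq(1+2LG)(x-y)$.

For $\Real\lambda>0$, put $\psi(x):=\int_0^\infty e^{-\lambda t}\bE X_t^x\dd t$. By the strong Markov property, $\psi$ agrees on each bounded interval with the solution of the Dirichlet problem for $\lambda\psi-\cG\psi=x$. So $\psi$ is $C^2$, and $(g,J):=(\psi',\cG\psi)$ solves \eqref{eq:ode}. We have $\psi(x)-\psi(y)=\int_0^\infty e^{-\lambda t}q\dd t$. The two estimates above and an integration by parts give \eqref{eq:bounds}. The difference quotients of $\psi$ are holomorphic in $\lambda$ and uniformly bounded, so $g(x)$ and $k$ are holomorphic.

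For $\Real\lambda=0$, approach $\lambda$ from the right. By \eqref{eq:bounds}, the initial values $(g(0),J(0))$ converge along a subsequence, and the limit defines the required solution.
\end{proof}

\subsection{Construction of the noise}

Assume the hypotheses of Theorem \ref{thm:periodic}, and translate so that $x_*=0$. Put
\[
\eps:=-V''(0)-\theta>0,\qquad f_\xi(x):=V'(\xi)-V'(x+\xi)-\theta x .
\]
Then $f_\xi(0)=0$ and $f_0'(0)=\eps$, and the conditions of Section \ref{sec:poisson} hold uniformly for $|\xi|\leq1$. The small shift $\xi$ will be used to adjust the time average of the mean.

Fix a smooth even function $\vartheta_0\geq0$, supported in $[-1,1]$, with integral $1$. Fix a smooth $\vartheta_1:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $\kappa>\eps$, $R\geq1$ and small $r>0$, define $\sigma=\sqrt{2/a}$ by
\begin{equation}\label{eq:noise}
a(x):=\frac2{\varsigma^2}+\frac1{r^2}A\Big(\frac xr\Big)+\frac1{r^5}\vartheta_0\Big(\frac x{r^3}\Big),\qquad
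A(z):=\frac1{\kappa z^2}\,\vartheta_1\Big(\frac{|z|-1}r\Big)\vartheta_1\Big(\frac{R-|z|}r\Big).
\end{equation}
This $\sigma$ is smooth and even, $0<\sigma\leq\varsigma$, and $\sigma=\varsigma$ for $|x|\geq rR$. The third term concentrates $\pi$ near $0$, and the second creates the delay. From now on $f=f_\xi$ with $|\xi|\leq r$.

Let $H_R(\lambda):=w(R)$, where $w$ solves the Euler equation
\begin{equation}\label{eq:euler}
\kappa z^2w''+(2\kappa+\eps)zw'=(\lambda-\eps)w,\qquad w(1)=1,\quad\kappa w'(1)=\lambda-\eps .
\end{equation}

\begin{lemma}\label{lem:limit}
For $R$ in a bounded set and $r$ small, uniformly in $|\xi|\leq r$,
\begin{equation}\label{eq:uniform}
G\leq C,\qquad\int|x|\dd\pi\leq Cr^2 .
\end{equation}
There is a bounded continuous function $\Gamma$ on $\C_+$, independent of $\kappa$ and $R$, such that
\begin{equation}\label{eq:limit}
H_R(\lambda)\big((\lambda-\eps)k(\lambda)-1\big)\to\Gamma(\lambda)\qquad\text{as }r\to0,
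\end{equation}
uniformly for $|\xi|\leq r$ and $(R,\lambda)$ in compact subsets of $[1,\infty)\times\C_+$. The function $\Gamma$ does not vanish identically on any segment of the imaginary axis.
\end{lemma}

\begin{proof}
\textbf{Step 1: uniform bounds.} Put $a_0=2/\varsigma^2$. From \eqref{eq:noise} we get $\int|x|(a-a_0)\dd x\leq C$. Since $|f(x)|\leq C|x|$ near $0$, it follows that $|U(x)-a_0\int_0^xf|\leq C$ on $\R$, and that $U=O(r)$ on $[-r^3,r^3]$. Hence
\[
\int|x|\,ae^U\dd x\leq C,\qquad\int ae^U\dd x=r^{-2}(1+O(r)),\qquad\pi([-r^3,r^3])=1-O(r).
\]
This gives the second bound in \eqref{eq:uniform}, and also $|m(\pi)|\int ae^U\leq C$. So \eqref{eq:g0} bounds $g_0$ uniformly on compact sets, and \eqref{eq:tail} bounds it elsewhere.

Now take a sequence with $r\to0$ along which $R$ and $\lambda$ converge, and denote their limits by the same letters. By \eqref{eq:bounds} and \eqref{eq:uniform}, $g$ and $J'$ are uniformly bounded and $J(0)=O(r^2)$. Passing to a subsequence, let $g(\pm r^3)\to\ell_\pm$.

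\textbf{Step 2: the region $|x|\leq r^3$.} Here $J-fg=J(0)+O(r^3)$, and $a$ has integral $O(r^{-2})$. So
\[
g(x)=g(0)+J(0)\int_0^xa+O(r).
\]
As $a$ is even, $g(x)+g(-x)=2g(0)+O(r)$. On this region, the density of $\pi$ is even up to a factor $1+O(r)$. Therefore $k(\lambda)=g(0)+O(r)\to\frac12(\ell_++\ell_-)$.

\textbf{Step 3: the region $r^3\leq x\leq rR$.} Put $\tilde g(z)=g(rz)$ and $\tilde J(z)=J(rz)/r$. Then
\[
\tilde g'=(r^2a_0+A(z))\Big(\tilde J-\frac{f(rz)}r\,\tilde g\Big),\qquad\tilde J'=\lambda\tilde g-1,\qquad\tilde J(r^2)=O(r).
\]
Here $f(rz)/r\to\eps z$ locally uniformly, and $A\to A_\infty:=(\kappa z^2)^{-1}\one_{(1,R)}$ boundedly and almost everywhere on $(0,\infty)$. By Gronwall's lemma, $(\tilde g,\tilde J)$ converges uniformly to the solution of the limiting system with initial value $(\ell_+,0)$ at $z=0$. For that solution, put $w=(\lambda-\eps)\tilde g-1$ and $E=\tilde J-\eps z\tilde g$. Then
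\[
w'=(\lambda-\eps)A_\infty E,\qquad E'=w-\eps zA_\infty E,\qquad E(0)=0 .
\]
On $[0,1]$, $w$ is constant and $E=zw$. On $[1,R]$, eliminating $E$ shows that $w$ is $w(0)$ times the solution of \eqref{eq:euler}. The negative side is symmetric. So $J(\pm rR)\to0$, and $g(\pm rR)$ has limits $\ell_\pm'$ with
\begin{equation}\label{eq:transfer}
(\lambda-\eps)\ell_\pm'-1=H_R(\lambda)\big((\lambda-\eps)\ell_\pm-1\big).
\end{equation}

\textbf{Step 4: the region $|x|\geq rR$.} Here $a=a_0$. On each half-line, $(g,J)$ converges locally uniformly to a solution of \eqref{eq:ode} with coefficients $a_0$ and $f_0$, with $g$ bounded and with initial value $(\ell_\pm',0)$. By the last assertion of Lemma \ref{lem:resolvent}, $\ell_\pm'$ is determined by $\lambda$, $f_0$ and $\varsigma$ alone. Put
\[
\Gamma(\lambda):=\tfrac12(\lambda-\eps)(\ell_+'+\ell_-')-1 .
\]
Averaging \eqref{eq:transfer} over the two signs gives \eqref{eq:limit} along the subsequence. The sequence was arbitrary, so $\Gamma$ is continuous and the convergence is locally uniform.

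For $R=1$ we have $H_1=1$, so $\Gamma$ is the limit of $(\lambda-\eps)k(\lambda)-1$. By Lemma \ref{lem:resolvent} and \eqref{eq:uniform}, $\Gamma$ is bounded on $\C_+$ and holomorphic in its interior. If it vanished on a boundary segment, it would vanish identically by Schwarz reflection. But $\Gamma(\eps)=-1$.
\end{proof}

\subsection{A critical frequency}

For $\omega>0$, put
\[
\Delta(\omega):=1-\theta k(i\omega),\qquad\Lambda(\omega):=\frac{i\omega-\eps}{i\omega-\eps-\theta},
\]
so that $0<|\Lambda|\leq1$. Let $\mathbb D:=\{\zeta\in\C:|\zeta|\leq\frac12\}$.

\begin{lemma}\label{lem:frequency}
There are $\kappa>\eps$ and continuous functions $R:\mathbb D\to(1,\infty)$ and $\omega:\mathbb D\to(0,\infty)$ with the following property. For all small $r$, all $\zeta\in\mathbb D$ and all $|\xi|\leq r$, the noise \eqref{eq:noise} with $R=R(\zeta)$ satisfies, at $\omega=\omega(\zeta)$,
\begin{equation}\label{eq:frequency}
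|\Lambda(\omega)\Delta(\omega)-\zeta|\leq\tfrac14,\qquad|\Delta(j\omega)|\geq\tfrac12\quad\text{for all integers }j\geq2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda=i\omega$, the exponents of \eqref{eq:euler} solve $\kappa\tau^2+(\kappa+\eps)\tau=i\omega-\eps$. They are
\[
\tau_\pm(\omega)=\frac{-(\kappa+\eps)\pm\sqrt{(\kappa-\eps)^2+4i\kappa\omega}}{2\kappa},
\]
with the square root in the open first quadrant. Thus $\Real(\tau_+-\tau_-)\geq1-\eps/\kappa>0$, and
\[
\tau_+'(\omega)=\frac{i}{\sqrt{(\kappa-\eps)^2+4i\kappa\omega}}
\]
has positive real part. With $\tau_*:=\sqrt{\eps/\kappa}$ and $\omega_*:=(\kappa+\eps)\tau_*$, we have $\tau_+(\omega_*)=i\tau_*$. As $\kappa$ ranges over $(\eps,\infty)$, $\omega_*$ ranges over $(2\eps,\infty)$. By Lemma \ref{lem:limit}, we can fix $\kappa$ with $\Gamma(i\omega_*)\neq0$.

The initial conditions in \eqref{eq:euler} are $w(1)=1$ and $w'(1)=-\tau_+\tau_-$, so
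\[
H_R(i\omega)=c_+R^{\tau_+}+c_-R^{\tau_-},\qquad c_\pm=\frac{\tau_\mp(1+\tau_\pm)}{\tau_\mp-\tau_\pm}.
\]
An exponent equals $0$ only for $\lambda=\eps$, and equals $-1$ only for $\lambda=0$. So $c_+\neq0$. As $\omega\to\infty$, $|c_+|\to\infty$ and $c_-/c_+\to-1$. Hence $1/c_+$ and $c_-/c_+$ are bounded on $[\omega_*/2,\infty)$, and on this half-line $H_R(i\omega)\neq0$ for all large $R$.

For such $R$ and $\omega$, \eqref{eq:limit} shows that $\Lambda(\omega)\Delta(\omega)$ converges locally uniformly, as $r\to0$, to
\[
\Delta_R(\omega):=1-\frac{\theta\,\Gamma(i\omega)}{(i\omega-\eps-\theta)H_R(i\omega)} .
\]
As $R\to\infty$, uniformly in $\omega\geq\omega_*/2$,
\begin{equation}\label{eq:asym}
\Delta_R(\omega)=1-Q(\omega)R^{-\tau_+(\omega)}(1+o(1)),\qquad Q(\omega):=\frac{\theta\,\Gamma(i\omega)}{(i\omega-\eps-\theta)\,c_+(\omega)} .
\end{equation}
The function $Q$ is bounded and continuous on $[\omega_*/2,\infty)$, and $Q(\omega_*)\neq0$.

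Fix a logarithm of $Q(\omega_*)$. Since $\Real\tau_+'(\omega_*)>0$, the equation
\[
\tau_+'(\omega_*)\,y+i\tau_*z=\zeta+\log Q(\omega_*)
\]
has a unique real solution $(y,z)$, which depends continuously on $\zeta$. For a large integer $l$, put
\[
T_l:=2\pi l/\tau_*,\qquad R(\zeta):=e^{T_l+z},\qquad\omega(\zeta):=\omega_*+y/T_l .
\]
Taylor's formula gives $\tau_+(\omega(\zeta))\log R(\zeta)=2\pi il+\zeta+\log Q(\omega_*)+O(1/l)$. So by \eqref{eq:asym},
\[
\Delta_{R(\zeta)}(\omega(\zeta))\to1-e^{-\zeta}\qquad\text{as }l\to\infty,
\]
uniformly on $\mathbb D$. On $\mathbb D$ we have $|1-e^{-\zeta}-\zeta|\leq e^{1/2}-\frac32<\frac16$. For $j\geq2$ and large $l$, $\Real\tau_+(j\omega(\zeta))\geq\Real\tau_+(\frac32\omega_*)>0$. So $\Delta_{R(\zeta)}(j\omega(\zeta))\to1$, uniformly in $\zeta$ and $j$. Fix $l$ such that, on $\mathbb D$,
\[
|\Delta_{R(\zeta)}(\omega(\zeta))-\zeta|\leq\tfrac15,\qquad|\Delta_{R(\zeta)}(j\omega(\zeta))|\geq\tfrac34\quad(j\geq2).
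\]

By \eqref{eq:bounds} and \eqref{eq:uniform}, $|k(ij\omega)|\leq C/j$ with $C$ independent of $r$. This gives the second inequality of \eqref{eq:frequency} for all $j$ above a bound independent of $r$. The finitely many remaining inequalities hold for small $r$, because $\Lambda\Delta\to\Delta_R$ and $|\Lambda|\leq1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:periodic} and Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Fix $r$ so small that \eqref{eq:frequency} holds and that, for all $p=(\zeta,\xi)\in\mathbb D\times[-r,r]$,
\begin{equation}\label{eq:r}
|m(\pi)|\leq r/2,\qquad r(R(\zeta)+1)<\eta,\qquad V''<-\theta\ \text{ on }[-r,r].
\end{equation}
The first inequality is available by \eqref{eq:uniform}. The parameter $p$ determines $f$, $\sigma$ and $\omega$. The functions $\sigma$ have a common Lipschitz constant and a common positive lower bound, and they depend continuously on $p$ in the uniform norm.

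\textbf{Step 1: periodic forcing.} Let $u$ be a real $2\pi$-periodic function with $\|u\|^2:=\frac1{2\pi}\int_0^{2\pi}u^2\leq1$. Consider the ordinary SDE
\begin{equation}\label{eq:forced}
\dd X_t=\big(f_\xi(X_t)+u(\omega t)\big)\dd t+\sigma(X_t)\dd B_t .
\end{equation}
It is strongly well posed, and $\frac{\dd}{\dd t}\bE X_t^2\leq-\bE X_t^2+C+u(\omega t)^2$. After translation by $\xi$, the drifts for different $(p,u)$ differ only by a function of time. So by Gronwall's lemma, the solution depends continuously in mean square on $p$, $u$, $t$ and its starting point.

By the Krylov--Bogolyubov argument, the transition kernel over one period $2\pi/\omega$ has an invariant law, with second moment bounded uniformly in $(p,u)$. By Girsanov's theorem, the transition probabilities are equivalent to those for $u=0$, and hence to Lebesgue measure. So this invariant law is unique.

Let $\rho_s=\rho_s^{p,u}$ be the law at time $s/\omega$ of the corresponding solution. It is $2\pi$-periodic in $s$, and $\rho_s^{p,0}=\pi$. By the moment bound and uniqueness, $(p,u,s)\mapsto\rho_s^{p,u}$ is continuous in $\cW_1$.

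\textbf{Step 2: Fourier coefficients of the mean.} Let $\hat u_j$ and $\hat m_j$ be the Fourier coefficients of $u(s)$ and $m(\rho_s)$. For $j\geq1$, let $(g_j,J_j)$ be given by Lemma \ref{lem:resolvent} with $\lambda=ij\omega$. By \eqref{eq:bounds} and uniqueness, $g_j$ depends continuously on $p$, locally uniformly in $x$. The function $\psi:=(J_j+x)/\lambda$ satisfies $\psi'=g_j$ and $\cG\psi=\lambda\psi-x$. By It\^o's formula,
\[
\frac{\dd}{\dd t}\Big(e^{-\lambda t}\bE\psi(X_t)\Big)=e^{-\lambda t}\big(u(\omega t)\,\bE g_j(X_t)-\bE X_t\big).
\]
Integrating over one period gives
\begin{equation}\label{eq:fourier}
\hat m_j=k(ij\omega)\,\hat u_j+e_j,\qquad e_j:=\frac1{2\pi}\int_0^{2\pi}e^{-ijs}u(s)\big(\rho_s(g_j)-\pi(g_j)\big)\dd s .
\end{equation}
Thus $|e_j|\leq\|u\|\,\epsilon_j$, where $\epsilon_j:=\sup_s|\rho_s(g_j)-\pi(g_j)|$. By \eqref{eq:bounds}, $\epsilon_j\leq C/j$. Each $\epsilon_j$ is continuous in $(p,u)$ and vanishes at $u=0$. Since $p$ ranges over a compact set, dominated convergence gives, uniformly in $p$,
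\begin{equation}\label{eq:remainder}
\Big(\sum_{j\geq1}|e_j|^2\Big)^{1/2}=o(\|u\|),\qquad\hat m_0=m(\pi)+o(1)\qquad\text{as }\|u\|\to0 .
\end{equation}

\textbf{Step 3: the fixed point.} Let $\mathbb B$ be the closed unit ball of complex sequences $v=(v_j)_{j\geq2}$ in $\ell^2$. For small $\varrho>0$, put
\[
v_1:=1,\qquad u(s):=2\varrho\Real\sum_{j\geq1}v_je^{ijs},
\]
so that $\|u\|\leq2\varrho$. On the closed convex set $\mathbb D\times[-r,r]\times\mathbb B$, define a map $(\zeta,\xi,v)\mapsto(\zeta',\xi',v')$ by
\[
\zeta':=\zeta-\Lambda(\omega)\Big(\Delta(\omega)-\frac{\theta e_1}\varrho\Big),\qquad
\xi':=\big(V'|_{[-r,r]}\big)^{-1}(\theta\hat m_0),\qquad
v_j':=\frac{\theta e_j}{\varrho\,\Delta(j\omega)} .
\]
By \eqref{eq:r}, $V'$ is injective on $[-r,r]$ and its image contains $[-\theta r,\theta r]$. So for small $\varrho$, \eqref{eq:frequency}, \eqref{eq:r} and \eqref{eq:remainder} show that the map is well defined and sends the set into itself. Each coordinate is continuous, and $|v_j'|\leq C/j$. Hence the map is continuous and has relatively compact range. By Schauder's theorem it has a fixed point.

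At the fixed point, $\Delta(j\omega)\,\varrho v_j=\theta e_j$ for all $j\geq1$. By \eqref{eq:fourier}, this means $\hat u_j=\theta\hat m_j$ for all $j\geq1$. Also $\hat u_0=0$ and $V'(\xi)=\theta\hat m_0$. Therefore
\[
V'(\xi)+u(s)=\theta\,m(\rho_s)\qquad\text{for a.e. }s .
\]
Substituting this into \eqref{eq:forced}, we see that $Y_t:=X_t+\xi$ solves
\[
\dd Y_t=-V'(Y_t)\dd t-\theta(Y_t-\bE Y_t)\dd t+\sigma(Y_t-\xi)\dd B_t .
\]
This is \eqref{eq:mv} with noise $\sigma(\cdot-\xi)$, which has the required properties by \eqref{eq:r}. The law of $Y_t$ is periodic. Its mean is not constant, because $\hat m_1=\varrho/\theta\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The potentials $V(x)-hx$ satisfy Assumption \ref{asp}\,(i) and have the same second derivative. So (i) implies (ii) and (iii) by Theorem \ref{thm:global}. Clearly (ii) implies (iv). A periodic solution lies in $\cA$, and we saw in Section \ref{sec:global} that a totally ordered attractor contains no non-constant periodic orbit. So (iii) implies (iv).

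If (i) fails, choose $x_*$ with $V''(x_*)<-\theta$ and put $h=V'(x_*)$. Theorem \ref{thm:periodic}, applied to $V(x)-hx$, shows that (iv) fails. If $V''$ attains its infimum at a critical point, we take that point as $x_*$, and then $h=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
For the double well, $\inf V''=V''(0)=-1$ and $V'(0)=0$. For the second example, $V''(x)=5x^4-15x^2+4$ has minimum $-29/4$, while $V'(1)=0$ and $V''(1)=-6$. Apply Theorems \ref{thm:global} and \ref{thm:periodic}.
\end{proof}

\end{document}
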